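\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\feeds}{\rightsquigarrow}
\DeclareMathOperator{\Bier}{Bier}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Realization spaces and nonrealizable symmetries of Bier spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finite simplicial complex is a homotopy retract of the realization space of a polytopal Bier sphere, equivariantly for any finite group action. As a consequence, one can prescribe which subgroups of a finite group of combinatorial automorphisms are realized geometrically. We also show that cs-neighborly Bier spheres on $2n$ vertices that are polytopal but not cs-polytopal exist exactly when $n$ is even and at least $6$, and that almost all polytopal cs-neighborly Bier spheres are of this kind. Finally, we reduce the size of the smallest known nonpolytopal Bier sphere, and prove that every Bier sphere is the boundary of a uniform matroid polytope.
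\end{abstract}

\maketitle

\section{Introduction}

In 1971, Mani~\cite{Man} proved that the automorphism group of a $3$-polytope can always be realized by isometries. In 1984, Bokowski, Ewald and Kleinschmidt~\cite{BEK} found a simplicial $4$-polytope for which this fails, and nonsimplicial families were later given by Paffenholz~\cite{Paf}. A nonrealizable symmetry acts without fixed points on the \emph{realization space} $\cR(P)$ of the polytope, so such examples are closely tied to the topology of that space. By the universality theorems of Mn\"ev~\cite{Mn}, Richter-Gebert~\cite{RG}, and Adiprasito and Padrol~\cite{AP}, this topology can be arbitrary for general polytopes.

Much less is known for \emph{Bier spheres}, the deleted joins of simplicial complexes with their Alexander duals. Most of them are not polytopal~\cite{Mat,BPSZ}, while those of threshold complexes are~\cite{JTZ}. In 2026, Holleben and Yang~\cite{HY} found centrally symmetric (cs) Bier spheres that are polytopal but not \emph{cs-polytopal}, that is, not the boundary of a cs polytope. They deduced from Smith theory that the realization spaces of these spheres are not contractible, and asked whether Bier spheres satisfy a universality theorem~\cite[Question 5.2]{HY}. To our knowledge, nothing beyond noncontractibility has been proved in this direction.

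Our main result, proved in Section~\ref{s:univ}, shows that any finite complex, with any finite symmetry, appears in the realization space of a Bier sphere.

\begin{theorem}\label{t:main}
Let a finite group $G$ act simplicially on a nonempty finite simplicial complex $\Gamma$. There is a simplicial complex $\Delta$ with a $G$-action such that $\Bier(\Delta)$ is polytopal, together with continuous $G$-equivariant maps
\[
|\Gamma| \xrightarrow{\ \iota\ } \cR(\Bier(\Delta)) \xrightarrow{\ \pi\ } |\Gamma|
\]
such that $\pi\circ\iota$ is equivariantly homotopic to the identity.
\end{theorem}

In particular, the integral homology of $\Gamma$ is a direct summand of that of $\cR(\Bier(\Delta))$. The realization space of a Bier sphere can therefore have arbitrarily many components, arbitrary torsion, and any finitely presented group as a retract of a fundamental group. Equivariance gives complete control over nonrealizable symmetries.

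\begin{corollary}\label{c:groups}
Let $G$ be a finite group, and let $\cF$ be a nonempty family of subgroups closed under conjugation and under taking subgroups. There is a polytopal Bier sphere with a faithful $G$-action such that a subgroup $H\le G$ acts by affine symmetries on some convex realization if and only if $H\in\cF$.
\end{corollary}

For instance, every proper subgroup may be realizable while $G$ is not, or no element other than the identity may be realizable.

\begin{remark}
Question 5.2 of~\cite{HY} asks for a stable equivalence, or at least a homotopy equivalence. Theorem~\ref{t:main} gives only a homotopy retraction, so the question in its full strength remains open.
\end{remark}

We then turn to central symmetry. The cs-neighborly Bier spheres of~\cite[Theorem 1.2]{HY} were realized by computer, and have $2n$ vertices for even $n$ between $6$ and $18$. Suspending them raises the dimension but not the degree of neighborliness. In Section~\ref{s:cs} we determine the full range, and show that such examples are typical.

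\begin{theorem}\label{t:cs}
A cs-neighborly Bier $(n-2)$-sphere on $2n$ vertices that is polytopal but not cs-polytopal exists if and only if $n$ is even and $n\ge6$. For even $n\to\infty$, there are $2^{\Theta(n^3)}$ combinatorial types of polytopal cs-neighborly Bier $(n-2)$-spheres on $2n$ vertices, and at most $2^{n^2}$ of them are cs-polytopal. All the others have noncontractible realization spaces.
\end{theorem}

Very recently, Ferents and Limonchenko~\cite{FL} gave the first explicit nonpolytopal Bier sphere. It has $48654$ vertices, and their proof also shows that an example on $34$ vertices exists. In Section~\ref{s:om} we combine their construction with a sharper count, and we answer~\cite[Question 5.4]{HY}.

\begin{theorem}\label{t:om}
\begin{enumerate}[(a)]
\item There is a nonpolytopal Bier sphere with $26$ vertices, and an explicit one with $3458$ vertices.
\item Every Bier sphere of positive dimension is the boundary complex of a uniform matroid polytope.
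\end{enumerate}
\end{theorem}

Theorems~\ref{t:main} and~\ref{t:cs} rest on a link with nonnegative matrices. The principal submatrices of a positive matrix that have spectral radius less than $1$ form a complex whose Bier sphere is polytopal. Conversely, for suitable $\Delta$, every realization of $\Bier(\Delta)$ has this form on most small subsets of the ground set. None of the proofs uses a computer. Section~\ref{s:future} lists the questions that remain.

\section{Preliminaries}

\subsection{Bier spheres and realization spaces}
Let $\Delta$ be a simplicial complex on an $n$-element set $\Omega$, with $\emptyset\in\Delta$ and $\Omega\notin\Delta$. A \emph{cut edge} is a pair $(A,i)$ with $A\in\Delta$ and $A\cup\{i\}\notin\Delta$. The \emph{Bier sphere} $\Bier(\Delta)$ is the simplicial $(n-2)$-sphere whose facets are the sets
\[
F(A,i)=\{x_e : e\in A\}\cup\{y_e : e\notin A\cup\{i\}\}
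\]
for all cut edges $(A,i)$; see~\cite[Section 5.6]{Mat}. If all singletons are faces and their complements are nonfaces, then all $2n$ symbols $x_e,y_e$ are vertices, and we say that there are \emph{no ghost vertices}.

A \emph{realization} of a $(d-1)$-sphere $S$ places its vertices in $\R^d$ so that $S$ is the boundary complex of their convex hull. The space $\cR(S)$ consists of all realizations modulo affine transformations. Automorphisms of $S$ act on $\cR(S)$ by relabeling, and a group fixes a point exactly when it acts on that realization by affine symmetries. A \emph{facet functional} is an affine function that vanishes on a given facet and is positive on all other vertices.

If every facet of $S$ is a facet of a $d$-polytope $P$, then $S=\partial P$. Indeed, the facets of $P$ are connected through ridges, and each ridge lies in exactly two facets, both in $S$ and in $P$.

\subsection{Nonnegative matrices}
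Inequalities between vectors or matrices are entrywise. We write $\rho(B)$ for the spectral radius, $B_A$ for a principal submatrix, and $a^\pm=\max(\pm a,0)$. The \emph{weight} of a walk $e_0\to\dots\to e_m$ with respect to $B$ is $\prod_i B^+_{e_{i-1}e_i}$. A \emph{cycle} is a simple directed cycle of length at least $2$.

\begin{lemma}\label{l:matrices}
Let $C$ be a real $m\times m$ matrix.
\begin{enumerate}[(a)]
\item Suppose that $C$ has nonnegative off-diagonal entries and $Cw<w$ for some $w>0$. Then $(I-C)^{-1}\ge0$. If moreover $C\geq 0$, then the diagonal entries of $C,C^2,C^3,\dots$ are less than $1$.
\item If $C$ has zero diagonal and $Cu\ge u$ for some $u>0$, then some cycle has weight at least $(m-1)^{-m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim in (a) is a standard property of M-matrices~\cite[Chapter 6]{BP}, and the second follows from $C^jw<w$. For (b), every $e$ has a successor $e'\ne e$ with $C_{ee'}u_{e'}\ge u_e/(m-1)$. Follow successors until a cycle closes, and multiply these inequalities.
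\end{proof}

\subsection{Polytopes from positive matrices}
The rank one case of the next proposition is the polytopality of Bier spheres of threshold complexes~\cite{JTZ}. A related connection between M-matrices and combinatorial cubes is known in linear complementarity theory~\cite{ML}.

\begin{proposition}\label{p:spectral}
Suppose that $\Bier(\Delta)$ has no ghost vertices. Let $B$ be a positive matrix with $\rho(B_A)<1$ for all nonempty $A\in\Delta$ and $\rho(B_A)>1$ for all $A\notin\Delta$. Then $B$ defines a realization of $\Bier(\Delta)$, continuously in $B$ and compatibly with relabeling.
\end{proposition}

\begin{proof}
Let $y_e$ be the $e$-th unit vector and $x_e$ the $e$-th row of $B-I$. Since $\rho(B)>1$, these vectors have positive inner product with the normalized Perron vector $u^0$ of $B$. Rescale them into the hyperplane $\langle\cdot,u^0\rangle=1$.

Let $(A,i)$ be a cut edge. Up to scaling, the only vector orthogonal to $F(A,i)$ is the vector $u$ with $u_i=1$, $u_A=(I-B_A)^{-1}(B_{ai})_{a\in A}>0$, and all other entries zero. Clearly $(Bu-u)_e>0$ for $e\notin A\cup\{i\}$. Also $(Bu-u)_i>0$, since otherwise $\rho(B_{A\cup\{i\}})\le1$. Thus $u$ is positive on every point outside $F(A,i)$, and $F(A,i)$ is a facet of the convex hull.
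\end{proof}

In the other direction, we can bound the number of polytopal Bier spheres. For $2\le r\le n-2$ and $\cH\subseteq\binom{[n]}{r}$, let $\Delta_\cH$ consist of $\cH$ and all sets of size less than $r$.

\begin{proposition}\label{p:count}
If $N=\binom nr\ge n^2$, then $\Bier(\Delta_\cH)$ is polytopal for at most $2(4erN/n^2)^{n^2}$ families $\cH$.
\end{proposition}

\begin{proof}
For $A\subseteq[n]$, let $Z_A$ be the ordered $n$-tuple whose $e$-th entry is $x_e$ if $e\in A$ and $y_e$ otherwise. The boundary of the chain $\sum_{A\in\Delta_\cH}(-1)^{|A|}Z_A$ is $\sum(-1)^{|A|+i-1}F(A,i)$, with each facet ordered by index. These signs therefore orient the sphere.

Take a realization and use homogeneous coordinates. There is a sign $\epsilon$ such that $\det(p,F(A,i))$ has sign $\epsilon(-1)^{|A|+i-1}$ for every vertex $p\notin F(A,i)$. Taking $p=y_i$ and $p=x_i$ shows that $\det Z_A$ and $\det Z_{A\cup\{i\}}$ both have sign $\epsilon(-1)^{|A|}$. Every $r$-set is an end of a cut edge. Hence the signs of $\det Z_A$ for $|A|=r$ determine $\cH$ up to complementation.

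After a small perturbation the $y_e$ form a basis. In that basis these determinants are the principal $r$-minors of an $n\times n$ matrix. By Warren's theorem~\cite{War}, $N$ polynomials of degree $r$ in $D\le N$ variables take at most $(4erN/D)^D$ sign patterns without zeros.
\end{proof}

\section{Universality of realization spaces}\label{s:univ}

After a barycentric subdivision we may assume that $\Gamma$ is flag. Let $V=V(\Gamma)\times[4]$, and write $\bar v$ for the vertex of $\Gamma$ underlying $v\in V$. Call $v,w\in V$ \emph{close} if $\{\bar v,\bar w\}$ is a face of $\Gamma$, and \emph{far} otherwise. Put $k=|V|$ and $\gamma=k^{-(k+1)}$. Let $s$ be an integer that is sufficiently large in terms of $k$.

The plan is to attach to each $v\in V$ a family of $2$-cycles through a common element $t$. In every realization, one family will be forced to be heavy, while two far families cannot both be heavy.

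\subsection{The construction}
Let $E$ be the disjoint union of \emph{classes} $J_v$ for $v\in V$ and $L_{vw}$ for ordered pairs $v\ne w$. Each class is a copy of $[s]^2\times[s]\times[s^3]$. The first coordinate $(e^-,e^+)\in[s]^2$ of an element $e$ is its \emph{label}, and the second is its \emph{slot}. A \emph{cell} consists of the $s^3$ elements with a given class, label and slot. We use three relations on $E$.
\begin{itemize}
\item Two distinct elements \emph{clash} if they lie in the same class and have different labels or the same slot. They also clash if they lie in classes $L_{vw}$ and $L_{v'w'}$ with $\{v,w\}\ne\{v',w'\}$.
\item We write $e\feeds e'$ if $e^+=e'^-$ and $(e,e')$ lies in $J_v\times L_{vw}$ or $L_{vw}\times J_w$ for some $v\ne w$. A \emph{circuit} is a set $\{j,\ell,j',\ell'\}$ with $j\feeds\ell\feeds j'\feeds\ell'\feeds j$.
\item We write $e\prec e'$ if $e\in J_u$ and $e'\in L_{vw}$ with $u\notin\{v,w\}$. We also write $e\prec e'$ if both lie in the same class $J_v$, or in the same class $L_{vw}$ with $v,w$ close, and they have the same label, with $e$ in the smaller slot.
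\end{itemize}
A \emph{transversal} consists of one element from each $J_v$. Let $\Delta$ be the complex of all subsets of $E\sqcup\{t,z,z'\}$ that contain none of the following:
\begin{enumerate}[(N1)]
\item a clashing pair, or the pair $\{z,z'\}$;
\item a circuit;
\item a set $\{t,e,e'\}$ with $e\prec e'$;
\item a transversal together with $t$.
\end{enumerate}
The sphere $\Bier(\Delta)$ has no ghost vertices. The group $G$ acts on $\Delta$ by permuting the classes. Let $K$ be the restriction of $\Delta$ to $E\cup\{t\}$, and let $K_t$ be the link of $t$ in $K$. Clashing pairs are minimal nonfaces of both $K$ and $K_t$, circuits are minimal nonfaces of $K$, and transversals are minimal nonfaces of $K_t$.

\subsection{Realizations from points of $\Gamma$}\label{ss:section}
Let $\eta>0$ be sufficiently small in terms of $s$ and $k$. For $p\in|\Gamma|$ with barycentric coordinates $(p_\alpha)$, put
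\[
\xi_v=\eta+\bigl(1-(k-\tfrac12)\eta\bigr)\,p_{\bar v}/4 .
\]
Then $\eta\le\xi_v\le\frac14+\eta$ and $\sum_v\xi_v=1+\eta/2$. If $v,w$ are far, then $\min(\xi_v,\xi_w)=\eta$. Define a matrix $D=D(p)$ whose nonzero entries are as follows:
\begin{itemize}
\item $D_{ee'}=2$ if $\{e,e'\}$ is as in (N1);
\item $D_{ee'}=1.1$ if $e\feeds e'$, and $D_{ee'}=\eta^{-3}$ if $e\prec e'$;
\item $D_{te}=D_{et}=\sqrt{\xi_v}$ for $e\in J_v$, and $D_{te}=D_{et}=\eta$ for all other $e\in E$.
\end{itemize}

\begin{lemma}\label{l:section}
We have $\rho(D_A)<1$ for nonempty $A\in\Delta$, and $\rho(D_A)>1$ for $A\notin\Delta$.
\end{lemma}

\begin{proof}
A set of type (N1), (N2) or (N3) carries a cycle of weight greater than $1$. For type (N4), the square of the spectral radius is $\sum_v\xi_v>1$. The claim for nonfaces follows by monotonicity.

Let $A\in\Delta$ and $A'=A\cap E$. The elements $z,z'$ lie on no cycle in $A$. The set $A'$ meets at most two $L$-classes, say $L_{vw}$ and $L_{wv}$, and uses at most one label in each class. Arcs inside a class increase the slot, and no arc enters $J_u$ from outside for $u\ne v,w$. A cycle of positive weight in $A'$ would thus pass through $J_v,L_{vw},J_w,L_{wv}$ with matching labels, giving a circuit. Hence $D_{A'}$ is nilpotent, and we are done if $t\notin A$.

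If $t\in A$, it suffices to show that the cycles through $t$ have total weight less than $1$. Now $A'$ contains no pair $e\prec e'$, so it has at most one element in each $J_u$. If $A'$ meets no $L$-class, then it misses some $J_u$, and the total is at most $1+\eta/2-\eta$.

Otherwise $A'\subseteq J_v\cup J_w\cup L_{vw}\cup L_{wv}$. The cycles in which $t$ is adjacent to an element of an $L$-class contribute $O(\eta)$, with a constant depending on $s$. The remaining $2$-cycles contribute at most $\frac12+2\eta$. All other cycles have the form $t\to j\to\ell\to j'\to t$, and only one direction between $J_v$ and $J_w$ occurs because there is no circuit. If $v,w$ are close, there is at most one such cycle, of weight at most $1.21(\frac14+\eta)$. If they are far, there are at most $s$, each of weight at most $1.21\sqrt\eta$. In both cases the total is less than $1$.
\end{proof}

By compactness of $|\Gamma|$, Lemma~\ref{l:section} also holds for the positive matrices $D(p)+\varepsilon\one\one^\top$ for all small $\varepsilon>0$, uniformly in $p$. Proposition~\ref{p:spectral} then gives an equivariant map $\iota\colon|\Gamma|\to\cR(\Bier(\Delta))$. In particular, $\Bier(\Delta)$ is polytopal.

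\subsection{The matrix of a realization}
Now take an arbitrary realization of $\Bier(\Delta)$. The facet $F(\{z'\},z)$ and the vertex $y_z$ form an affine basis. So there are unique numbers $\beta_e$ and $M_{ee'}$, for $e,e'\in E\cup\{t\}$, such that every affine function $\varphi$ with $\varphi(x_{z'})=0$ satisfies
\[
\varphi(x_e)=\beta_e\varphi(y_z)-\sum_{e'}M_{ee'}u_{e'},\qquad\text{where }u_{e'}=\varphi(y_{e'}).
\]
The functional of $F(\{z'\},z)$ shows that $\beta_e>0$. The functional of $F(\{z',e\},z)$ then shows that $M_{ee}>0$. Put $B_{ee}=0$ and $B_{ee'}=-M_{ee'}/M_{ee}$ for $e\ne e'$. For $e\in E$, put
\[
c_e=B_{et},\qquad r_e=B_{te},\qquad \chi(e)=c_er_e,
\]
and let $B'=B_E+cr^\top$. The numbers $\chi(e)$ are continuous functions on $\cR(\Bier(\Delta))$, and $G$ permutes them. They do not change when the homogeneous coordinates of the vertices are rescaled by positive factors.

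\begin{lemma}\label{l:tableau}
Let $(C,\Lambda)$ be $(B,K)$ or $(B',K_t)$.
\begin{enumerate}[(a)]
\item If $A\in\Lambda$ is nonempty, then $C_Aw<w$ for some $w>0$.
\item If $N$ is a minimal nonface of $\Lambda$, there is $u\ge0$ with support $N$ such that $(Cu)_e\ge u_e$ for $e\in N$ and $(Cu)_e>0$ for $e\notin N$.
\item Each row of $C$ has at most one nonpositive entry in any cell that does not contain the row index.
\end{enumerate}
\end{lemma}

\begin{proof}
With $b_e=\beta_e/M_{ee}>0$ we have
\[
\varphi(x_e)=M_{ee}\bigl(b_e\varphi(y_z)-u_e+(Bu)_e\bigr).
\]
For $(B,K)$, part (a) follows from the functional of $F(A\cup\{z'\},z)$. Part (b) follows from the functional of $F((N\setminus\{i\})\cup\{z'\},i)$ for any $i\in N$, which vanishes at $y_z$.

If also $\varphi(x_t)=0$, then $u_t=b_t\varphi(y_z)+r^\top u_E$. For $e\in E$ this gives
\[
\varphi(x_e)=M_{ee}\bigl((b_e+c_eb_t)\varphi(y_z)-u_e+(B'u_E)_e\bigr).
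\]
The functional of $F(\{z',t\},z)$ shows that $b_e+c_eb_t>0$. So the same argument, with $\{z',t\}$ in place of $\{z'\}$, proves (a) and (b) for $(B',K_t)$.

Any two elements of a cell clash, so (c) follows from (b).
\end{proof}

Call $W\subseteq E$ \emph{positive} if $B_{ee'}$, $B'_{ee'}$ and $r_e$ are positive for all distinct $e,e'\in W$. We have no control over the signs of $c$. The next lemma gets around this. When $r_e>0$, we write
\[
\tilde r_e=\frac{r_e}{1+c_e^-r_e},\qquad\text{where $c_e^-$ is the negative part of $c_e$.}
\]

\begin{lemma}\label{l:hub}
Let $A\in K_t$ be positive, and let $j,j'\in A$ be distinct. Then
\[
\tilde r_j\,c_{j'}^+\sum_{\ell\in A\setminus\{j,j'\}}B_{j\ell}B_{\ell j'}<1 .
\]
\end{lemma}

\begin{proof}
Restrict all matrices and vectors to $A$, and put $C=B-c^-r^\top=B'-c^+r^\top$. Each row of $C$ is a row of $B$ or of $B'$, so its off-diagonal entries are positive. Since $C\le B$, Lemmas~\ref{l:tableau}(a) and~\ref{l:matrices}(a) give $(I-C)^{-1}\ge0$. Put $h^\top=r^\top(I-C)^{-1}$. This is a nonzero nonnegative vector, and
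\[
h^\top(I-B)=(1-h^\top c^-)\,r^\top,\qquad h^\top(I-B')=(1-h^\top c^+)\,r^\top .
\]
Multiplying by the vectors $w$ of Lemma~\ref{l:tableau}(a) shows that $h^\top c^-<1$ and $h^\top c^+<1$. Hence $h^\top\ge h^\top B$ and $h_{j'}c_{j'}^+<1$. The $j$-th coordinate of $h^\top(I-C)=r^\top$ gives $h_j\ge\tilde r_j$, because $C_{jj}=-c_j^-r_j$. Therefore
\[
h_{j'}\ge\sum_\ell h_\ell B_{\ell j'}\ge\tilde r_j\sum_\ell B_{j\ell}B_{\ell j'}.\qedhere
\]
\end{proof}

\subsection{Sampling}
We keep the realization fixed, and take weights with respect to $B$. An event holds \emph{with high probability} (whp) if its probability is $1-o(1)$ as $s\to\infty$, where the error bound depends only on $k$ and not on the realization.

Suppose that we are given some distinct classes and one label for each. Choose an element from each of the corresponding cells, uniformly and independently. We call the resulting set $W$ a \emph{selection}. It has $s$ elements in each given class, and whether $W\in K$ depends only on the classes and labels. Next choose a slot for each class, uniformly and independently. The elements of $W$ in these slots form the \emph{sample}. Thus the sample consists of independent uniformly random elements with the given classes and labels.

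\begin{lemma}\label{l:light}
For any classes and labels, $W$ is positive whp. If $W\in K$, then whp every cycle on the sample has weight at most $s^{-1/2}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:tableau}(c), each of the $O(s^2)$ relevant entries is nonpositive with probability at most $s^{-3}$. This proves the first claim.

Now fix a positive $W\in K$ and a cyclic sequence of $m\ge2$ distinct classes. The diagonal entries of $B_W^m$ are less than $1$ by Lemmas~\ref{l:tableau}(a) and~\ref{l:matrices}(a). So the $s^m$ cycles in $W$ that follow this sequence have total weight less than $s$, and mean weight less than $1/s$. Apply Markov's inequality and a union bound over the sequences.
\end{proof}

From now on, choose the labels of the classes $J_v$ uniformly and independently. Give $L_{vw}$ the label $(a,b)$, where $a$ is the second entry of the label of $J_v$ and $b$ is the first entry of the label of $J_w$. Let $W$ be a selection from all classes, with sample $(j_v),(\ell_{vw})$. The $j_v\in J_v$ are independent and uniform, and each set $\{j_v,\ell_{vw},j_w,\ell_{wv}\}$ is a circuit.

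\begin{lemma}\label{l:heavy}
Whp, for all $v\ne w$, the cycle $j_v\to\ell_{vw}\to j_w\to\ell_{wv}\to j_v$ or its reverse has weight at least $1/81$.
\end{lemma}

\begin{proof}
Write the circuit as $e_1\feeds e_2\feeds e_3\feeds e_4\feeds e_1$. Its labels are $(a_1,a_2),(a_2,a_3),(a_3,a_4),(a_4,a_1)$, with the $a_i$ independent and uniform. By Lemmas~\ref{l:tableau}(b) and~\ref{l:matrices}(b), some cycle on the circuit has weight at least $1/81$. A selection from at most three of the four classes is a face, so whp this cycle has length $4$ by Lemma~\ref{l:light}.

It remains to exclude the four $4$-cycles in which some $e_i$ is opposite to $e_{i+1}$. We treat $Z=(e_1\to e_3\to e_2\to e_4\to e_1)$; the other three are handled in the same way. Let $q$ be the probability that $Z$ has weight at least $1/81$. Given $e_1$ and $e_2$, draw an independent copy $(e_3',e_4')$ of $(e_3,e_4)$, with corresponding cycle $Z'$. By the Cauchy--Schwarz inequality, $Z$ and $Z'$ both have weight at least $1/81$ with probability at least $q^2$.

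The product of their weights equals the product of the weights of
\[
e_1\to e_3\to e_2\to e_4'\to e_1\qquad\text{and}\qquad e_1\to e_3'\to e_2\to e_4\to e_1 .
\]
With probability $1-1/s$ we have $a_4\ne a_4'$. In that case the selections belonging to these two cycles contain no circuit, so they are faces. By Lemma~\ref{l:light}, the product is at most $1/s$ whp. Hence $q^2=o(1)$.
\end{proof}

\begin{proposition}\label{p:forcing}
Whp, the following hold.
\begin{enumerate}[(a)]
\item There are no far $v,w$ for which $\chi(j_v)$ and $\chi(j_w)$ both exceed $\gamma/2$.
\item There is some $v$ with $\chi(j_v)\ge\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $W$ is positive and that the conclusion of Lemma~\ref{l:heavy} holds. Abbreviate $c_{j_v}$ and $\tilde r_{j_v}$ to $c_v$ and $\tilde r_v$. For each unordered pair $\{v,w\}$, fix a cycle as in Lemma~\ref{l:heavy}. Let $P_{vw}$ and $P_{wv}$ be the weights of its halves from $j_v$ to $j_w$ and back. Then
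\begin{equation}\label{e:round}
P_{vw}P_{wv}\ge1/81 .
\end{equation}
For $\ell\in\{\ell_{vw},\ell_{wv}\}$, the set $\{j_v,\ell,j_w\}$ is a face of $K_t$. So Lemma~\ref{l:hub} gives
\begin{equation}\label{e:close}
\tilde r_vP_{vw}c_w^+<1 .
\end{equation}
If $v,w$ are far, then the larger set $\{j_v,j_w\}\cup(W\cap L)$ is a face of $K_t$ for $L\in\{L_{vw},L_{wv}\}$. Lemma~\ref{l:hub} now bounds a sum over the $s$ slots of $L$. By Markov's inequality, whp
\begin{equation}\label{e:far}
\tilde r_vP_{vw}c_w^+\le s^{-1/2}\qquad\text{for all far }v,w .
\end{equation}

(a) If $\chi(j_v)$ and $\chi(j_w)$ are positive, then $c_v,c_w>0$, and $\tilde r=r$ at both elements. Multiplying \eqref{e:far} for $(v,w)$ and $(w,v)$ and using \eqref{e:round} gives $\chi(j_v)\chi(j_w)\le81/s<\gamma^2/4$.

(b) The transversal $T=\{j_v : v\in V\}$ is a minimal nonface of $K_t$, so $B'_Tu\ge u$ for some $u>0$. Put $\tilde u_e=(1+c_e^-r_e)u_e\ge u_e$ for $e\in T$, and $\tilde u_t=\sum_{e\in T}r_eu_e$. Since $r>0$ and $B_T\ge0$, we obtain
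\[
\tilde u_e\le\sum_{e'\in T\setminus\{e\}}B_{ee'}\tilde u_{e'}+c_e^+\tilde u_t,\qquad \tilde u_t=\sum_{e\in T}\tilde r_e\tilde u_e .
\]
Give the arcs $t\to e$ and $e\to t$ the weights $\tilde r_e$ and $c_e^+$. By Lemma~\ref{l:matrices}(b), some cycle $Z$ on $T\cup\{t\}$ has weight at least $\gamma$.

A selection from all $J$-classes and one $L$-class is a face of $K$. By Lemma~\ref{l:light}, whp every cycle on $T$ together with a single $\ell_{vw}$ has weight at most $s^{-1/2}<\gamma$. In particular, $Z$ contains $t$.

Suppose that $Z=(t\to j_v\to\dots\to j_w\to t)$ with $v\ne w$, and let $Q$ be the weight of its part from $j_v$ to $j_w$. Then $QP_{wv}$ is the weight of a cycle of the kind just considered. By \eqref{e:round} and \eqref{e:close},
\[
\gamma/81\le(\tilde r_vQc_w^+)\,P_{vw}P_{wv}=(\tilde r_vP_{vw}c_w^+)(QP_{wv})\le s^{-1/2},
\]
which is false for large $s$. So $Z$ is a $2$-cycle $t\to j_v\to t$. Its weight is positive, so $c_v>0$ and the weight equals $\chi(j_v)$.
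\end{proof}

\subsection{The retraction}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\psi\colon\R\to[0,1]$ be continuous, equal to $0$ on $(-\infty,\gamma/2]$ and to $1$ on $[\gamma,\infty)$. For a realization, let $m_v$ be the average of $\psi(\chi(j))$ over $j\in J_v$. Recall that the $j_v$ are independent and uniform. By Proposition~\ref{p:forcing}, for large $s$ every realization satisfies
\[
\sum_v m_v>\frac12\qquad\text{and}\qquad m_vm_w<\frac1{4k^2}\quad\text{for all far }v,w .
\]
So the numbers $\mu_v=(m_v-\frac1{2k})^+$ are not all zero, and the $v$ with $\mu_v>0$ are pairwise close. Since $\Gamma$ is flag, the formula
\[
\pi=\frac{\sum_v\mu_v\bar v}{\sum_v\mu_v}
\]
defines a continuous equivariant map $\cR(\Bier(\Delta))\to|\Gamma|$.

For the realization $\iota(p)$, before its vertices are rescaled, the matrix $M$ is the restriction of $I-D(p)-\frac{\varepsilon}{1-\varepsilon}\one\one^\top$ to $E\cup\{t\}$. Hence, for $j\in J_v$, the value $\chi(j)$ tends to $\xi_v$ uniformly in $p$ as $\varepsilon\to0$. Take $\eta<\gamma/4$ and $\varepsilon$ small. Then $p_{\bar v}=0$ implies $m_v=0$, so $\pi(\iota(p))$ lies in the smallest simplex containing $p$. The straight-line homotopy from $\pi\circ\iota$ to the identity is therefore well defined, and it is equivariant.
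\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:groups}]
Apply Theorem~\ref{t:main} to the finite set $\Gamma=\bigsqcup_{H\in\cF}G/H$. The action on the classes $J_v$ is faithful because $\cF$ contains the trivial subgroup. Equivariant maps exist in both directions, so a subgroup fixes a point of $\cR(\Bier(\Delta))$ if and only if it fixes a point of $\Gamma$. This happens exactly for the members of $\cF$.
\end{proof}

\section{Nonrealizable central symmetries}\label{s:cs}

A cs $(d-1)$-sphere is \emph{cs-neighborly} if any $\lfloor d/2\rfloor$ vertices, no two of them antipodal, form a face. By~\cite[Proposition 6.2]{BPSZ}, $\Bier(\Delta)$ is a cs-neighborly $(n-2)$-sphere on $2n$ vertices exactly when $\Delta$ contains all sets of size less than $n/2$ and exactly one set from each complementary pair. For $A\subseteq[n]$, let $\sigma^A\in\{\pm1\}^n$ be the vector that equals $+1$ exactly on $A$.

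The following lemma is the codimension one case of the cs diagrams of McMullen and Shephard~\cite{MS}, on which the criterion in~\cite[Proposition 3.4]{HY} is also based.

\begin{lemma}\label{l:threshold}
Let $n\ge5$, and let $\Bier(\Delta)$ be cs-neighborly on $2n$ vertices. It is cs-polytopal if and only if there is a linear form $\lambda$ without zeros on $\{\pm1\}^n$ such that $\Delta=\{A:\lambda(\sigma^A)<0\}$.
\end{lemma}

\begin{proof}
The only nonedges are the pairs $\{x_e,y_e\}$, so a cs realization has $y_e=-x_e$. The $x_e$ satisfy a unique linear dependence, with coefficient vector $\lambda$, and the polar polytope is $[-1,1]^n\cap\ker\lambda$. No vertex of the cube lies in $\ker\lambda$, since it would give a facet with $n$ vertices. The facets thus correspond to the edges of the cube along which $\lambda$ changes sign. These must be the cut edges of $\Delta$, which gives the claim after replacing $\lambda$ by $-\lambda$ if necessary. Conversely, any $n$ vectors spanning $\R^{n-1}$ with dependence $\lambda$ give a cs realization.
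\end{proof}

In contrast, certain cubic polynomials always give polytopal spheres. Let $n=2m$, and call $\sigma\in\{\pm1\}^n$ \emph{balanced} if its entries sum to zero.

\begin{proposition}\label{p:cubic}
Let $m\ge3$, let $S$ be a real skew-symmetric $n\times n$ matrix, and let $\lambda$ be a linear form. Suppose that
\[
g(\sigma)=\lambda(\sigma)-\sum_i\sigma_i(S\sigma)_i^2
\]
is nonzero on all balanced vectors, and let $\cH=\{A\in\binom{[n]}m : g(\sigma^A)<0\}$. Then $\Bier(\Delta_\cH)$ is cs-neighborly and polytopal.
\end{proposition}

\begin{proof}
Since $g$ is odd, the sphere is cs-neighborly. For a matrix $Q$ to be chosen, let
\[
B=\tfrac1m\bigl(\one\one^\top+\varepsilon S+\varepsilon^2Q\bigr).
\]
For small $\varepsilon$ this matrix is positive, and $\rho(B_A)\to|A|/m$ as $\varepsilon\to0$. Let $|A|=m$, and let $a=(\one+\sigma^A)/2$. We have $\one^\top S_A\one=0$, so second order perturbation of the simple eigenvalue $m$ of the all-ones matrix gives
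\[
\rho(B_A)=1+\frac{\varepsilon^2}{m^2}\Bigl(a^\top Qa-\frac1m\sum_ia_i(Sa)_i^2\Bigr)+O(\varepsilon^3).
\]
The sum $\sum_ia_i(Sa)_i^2$ equals $\frac18\sum_i\sigma^A_i(S\sigma^A)_i^2$ plus a polynomial of degree at most $2$ in $a$. On $m$-sets, every polynomial of degree at most $2$ has the form $a^\top Qa$. So we may choose $Q$ such that the expression in parentheses equals $g(\sigma^A)/(8m)$. Now apply Proposition~\ref{p:spectral}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cs}]
For $n\le4$ there are no examples, by Mani's theorem and the fact that an affine realization of the free involution is a central symmetry~\cite[Lemma 3.10]{HY}. For odd $n\ge5$ the only candidate is $\Delta=\{A:|A|<n/2\}$, whose Bier sphere is cs-polytopal by Lemma~\ref{l:threshold}.

Let $n=2m\ge6$, and let $T$ be a skew-symmetric matrix indexed by $\{3,\dots,n\}$. Define a skew-symmetric matrix $S$ by $S_{12}=0$, $S_{1j}=j$, $S_{2j}=-j$ and $S_{ij}=\delta T_{ij}$ for $i,j\ge3$. Put $\lambda(\sigma)=4\sum_{j\ge3}j^2\sigma_j+\delta\lambda'(\sigma)$, where $\lambda'$ is a linear form. When $\sigma_1=1$ and $\sigma_2=-1$, the terms $i=1,2$ of $g$ cancel, and $(S\sigma)_j=-2j+\delta(T\sigma)_j$ for $j\ge3$. Hence
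\[
g(\sigma)=\delta\Bigl(\lambda'(\sigma)+4\sum_{3\le i<j}(i-j)T_{ij}\sigma_i\sigma_j\Bigr)+O(\delta^2).
\]
The expression in parentheses can be any multilinear polynomial of degree at most $2$ in $\sigma_3,\dots,\sigma_n$, with the constant term coming from $\sigma_1$.

Let $q$ be such a polynomial in $\sigma_3,\sigma_5,\dots,\sigma_{n-1}$ without zeros on $\{\pm1\}^{m-1}$. Take $\delta>0$ small, and perturb $\lambda$ so that $g$ has no balanced zeros. Proposition~\ref{p:cubic} gives a polytopal cs-neighborly sphere for which $g$ and $q$ have the same sign on all vectors with $\sigma_1=1$ and $\sigma_{2i}=-\sigma_{2i-1}$ for every $i$.

For $q=\sigma_3\sigma_5$, varying $\sigma_3$ and $\sigma_5$ gives two faces and two nonfaces whose sign vectors have the same sum. By Lemma~\ref{l:threshold}, this sphere is not cs-polytopal. This proves the first claim.

Quadratic polynomials take at least $2^{\binom{m-1}{3}}$ sign patterns without zeros on $\{\pm1\}^{m-1}$, by a theorem of Saks~\cite{Saks} (see also~\cite{BV}). Each combinatorial type accounts for at most $(2n)!$ labeled spheres, so there are $2^{\Omega(n^3)}$ polytopal types. Proposition~\ref{p:count} gives the upper bound $2^{O(n^3)}$. There are at most $2^{n^2}$ linear threshold functions of $n$ variables~\cite{BV}, so at most $2^{n^2}$ types are cs-polytopal. Finally, a cs sphere that is polytopal but not cs-polytopal has a noncontractible realization space by~\cite[Proposition 3.14]{HY}.
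\end{proof}

\section{Nonpolytopal Bier spheres and oriented matroids}\label{s:om}

Following~\cite[Construction 2.1]{FL}, let $K_{n,r}$ be the complex on $[n]\sqcup\{e_T : T\in\binom{[n]}r\}$ whose minimal nonfaces are the $(r+1)$-subsets of $[n]$ and the sets $T\cup\{e_T\}$. For every $\cH\subseteq\binom{[n]}r$, the sphere $\Bier(\Delta_\cH)$ is the link of a face of $\Bier(K_{n,r})$~\cite[Lemma 2.2]{FL}.

\begin{proof}[Proof of Theorem~\ref{t:om}(a)]
Take $n=13$ and $r=6$, so that $N=1716$. Then $4erN/n^2<2^{10}$. By Proposition~\ref{p:count}, fewer than $2^{1691}$ of the $2^{1716}$ spheres $\Bier(\Delta_\cH)$ are polytopal, and each of these spheres has $26$ vertices. Links in polytopal spheres are polytopal. So $\Bier(K_{13,6})$, which has $2(13+1716)=3458$ vertices, is not polytopal.
\end{proof}

For part (b) we use Las Vergnas' description of single-element extensions~\cite[Section 7.1]{OM}. An antisymmetric assignment of signs to the cocircuits of an oriented matroid defines an extension if and only if it does so on every contraction of rank $2$. If no sign is zero, the cocircuits vanishing on the new element are the compositions of two adjacent cocircuits with opposite signs.

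\begin{proof}[Proof of Theorem~\ref{t:om}(b)]
Let $\Delta$ be a complex on $[n]$ with $n\ge3$. Let $\mathcal M$ be the oriented matroid of the linear forms $y_i=\tau_i$ and $x_i=\tau_0-\tau_i$ on $\R^{n+1}$, for $i\in[n]$. Its cocircuits come from the vectors $\pm q_A$ and $\pm\mathbf e_i$, where $q_A=\mathbf e_0+\sum_{i\in A}\mathbf e_i$. Give $q_A$ the sign $-$ if $A\in\Delta$ and $+$ otherwise, give each $\mathbf e_i$ the sign $+$, and extend antisymmetrically.

A contraction of rank $2$ is of one of two kinds. It may have only the cocircuits $\pm\mathbf e_i,\pm\mathbf e_j$, and then any signs are allowed. Otherwise its cocircuits are $q_A,q_{A\cup\{i\}},\mathbf e_i$, in this order, followed by their negatives. Here the only forbidden pattern ending in $+$ is $(+,-,+)$, and it does not occur because $\Delta$ is a complex. We thus obtain an extension of $\mathcal M$. Contract the new element to get an oriented matroid of rank $n$.

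The only nonnegative cocircuits of $\mathcal M$ are the $q_A$. So the nonnegative cocircuits of the contraction come from the cut edges $(A,i)$, and their zero sets are the sets $F(A,i)$. Each of these has $n-1$ elements and is therefore independent.

Delete the elements that are not vertices of $\Bier(\Delta)$. Then replace each remaining element in turn by a lexicographic perturbation of it in general position~\cite[Section 7.2]{OM}. This keeps all nonzero values of the chirotope and yields a uniform oriented matroid. The sets $F(A,i)$ remain facets, and the supports of their cocircuits cover the ground set, so the oriented matroid is acyclic. As for polytopes, connectivity through ridges shows that there are no other facets.
\end{proof}

\section{Future directions}\label{s:future}

We do not control the fibers of the map $\pi$ in Theorem~\ref{t:main}. The sampling argument only describes typical entries of the matrix of a realization, and the exceptional entries may contribute further topology.

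\begin{question}
Can $\Delta$ be chosen so that $\iota$ is a homotopy equivalence?
\end{question}

The complexes of Section~\ref{s:univ} are far from self-dual, so Theorems~\ref{t:main} and~\ref{t:cs} concern different spheres.

\begin{question}
Is every finite simplicial complex a homotopy retract of the realization space of a cs-neighborly Bier sphere?
\end{question}

By~\cite[Theorem 1.4]{HY} and Theorem~\ref{t:om}(a), the smallest nonpolytopal Bier sphere has between $13$ and $26$ vertices. Theorem~\ref{t:om}(b) shows that the oriented matroid axioms alone can never certify such an example.

\begin{question}
Is there a short certificate of nonpolytopality for a specific Bier sphere with at most $26$ vertices?
\end{question}

\begin{thebibliography}{BPSZ05}

\bibitem[AP17]{AP} K.~Adiprasito and A.~Padrol, \emph{The universality theorem for neighborly polytopes}, Combinatorica \textbf{37} (2017), 129--136.

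\bibitem[BEK84]{BEK} J.~Bokowski, G.~Ewald, and P.~Kleinschmidt, \emph{On combinatorial and affine automorphisms of polytopes}, Israel J. Math. \textbf{47} (1984), 123--130.

\bibitem[BLS+99]{OM} A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White, and G.~M. Ziegler, \emph{Oriented matroids}, 2nd ed., Cambridge University Press, 1999.

\bibitem[BP94]{BP} A.~Berman and R.~J. Plemmons, \emph{Nonnegative matrices in the mathematical sciences}, SIAM, 1994.

\bibitem[BPSZ05]{BPSZ} A.~Bj\"orner, A.~Paffenholz, J.~Sj\"ostrand, and G.~M. Ziegler, \emph{Bier spheres and posets}, Discrete Comput. Geom. \textbf{34} (2005), 71--86.

\bibitem[BV19]{BV} P.~Baldi and R.~Vershynin, \emph{Polynomial threshold functions, hyperplane arrangements, and random tensors}, SIAM J. Math. Data Sci. \textbf{1} (2019); arXiv:1803.10868.

\bibitem[FL26]{FL} A.~Ferents and I.~Limonchenko, \emph{An explicit example of a nonpolytopal Bier sphere}, arXiv:2612.02875, 2026.

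\bibitem[HY26]{HY} T.~Holleben and Y.~Yang, \emph{Polytopal Bier spheres and nonrealizable central symmetries}, arXiv:2608.07233, 2026.

\bibitem[JT\v{Z}21]{JTZ} F.~D. Jevti\'c, M.~Timotijevi\'c, and R.~T. \v{Z}ivaljevi\'c, \emph{Polytopal Bier spheres and Kantorovich--Rubinstein polytopes of weighted cycles}, Discrete Comput. Geom. \textbf{65} (2021), 1275--1286.

\bibitem[Man71]{Man} P.~Mani, \emph{Automorphismen von polyedrischen Graphen}, Math. Ann. \textbf{192} (1971), 279--303.

\bibitem[Mat03]{Mat} J.~Matou\v{s}ek, \emph{Using the Borsuk--Ulam theorem}, Springer, 2003.

\bibitem[ML89]{ML} W.~D. Morris, Jr. and J.~Lawrence, \emph{Geometric properties of hidden Minkowski matrices}, SIAM J. Matrix Anal. Appl. \textbf{10} (1989), 229--232.

\bibitem[Mn\"e88]{Mn} N.~E. Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math., vol. 1346, Springer, 1988, pp.~527--543.

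\bibitem[MS68]{MS} P.~McMullen and G.~C. Shephard, \emph{Diagrams for centrally symmetric polytopes}, Mathematika \textbf{15} (1968), 123--138.

\bibitem[Paf06]{Paf} A.~Paffenholz, \emph{New polytopes from products}, J. Combin. Theory Ser. A \textbf{113} (2006); arXiv:math/0411092.

\bibitem[RG96]{RG} J.~Richter-Gebert, \emph{Realization spaces of polytopes}, Lecture Notes in Math., vol. 1643, Springer, 1996.

\bibitem[Sak93]{Saks} M.~Saks, \emph{Slicing the hypercube}, Surveys in combinatorics 1993, Cambridge University Press, 1993, pp.~211--255.

\bibitem[War68]{War} H.~E. Warren, \emph{Lower bounds for approximation by nonlinear manifolds}, Trans. Amer. Math. Soc. \textbf{133} (1968), 167--178.

\end{thebibliography}

\end{document}
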